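\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{propo}{Proposition}

\newenvironment{defin}{\medskip\noindent{\sc Definition}. }{\goodbreak\medskip}
\newenvironment{nota}{\medskip\noindent{\sc Notations}. }{\goodbreak\medskip}
\newenvironment{remk}{\medskip\noindent{\sc Remarks}. }{\goodbreak\medskip}

\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Lyapunov exponents and tangent cones of minimizing measures:
a short proof of Arnaud's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\sl M.-C.~Arnaud proved that the Green bundles $G_-$ and $G_+$ of a
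minimizing measure of a globally positive diffeomorphism of $\T^n\times\R^n$
control:
\begin{itemize}
\item the number of its zero Lyapunov exponents;
\item the size of its smallest positive exponent;
\item the tangent cones of its support, if the measure is strongly minimizing.
\end{itemize}
We deduce the three results from one elementary identity, which describes how a
quadratic form attached to a Green bundle changes along an orbit. No symplectic
reduction and no semiconcave function is needed. The third result is obtained in
the sharper form that K.~Zhang proved for Tonelli flows.
\end{abstract}

\section*{Introduction}

The theory of Aubry \& Le Daeron \cite{ALD} and Mather \cite{Mat82} provides
every exact twist map of the two-dimensional annulus with invariant measures
carried by action minimizing orbits. A higher dimensional version is developed
by Garibaldi \& Thieullen in \cite{GT}. Along a minimizing orbit, the images of
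the vertical that come from the remote past and from the remote future converge
to two invariant Lagrangian bundles. These bundles go back to Green \cite{Gre}
for geodesic flows, and to Bialy \& MacKay \cite{BM} for twist maps.

In \cite{Arn16}, Arnaud proved three theorems that relate these bundles to the
Lyapunov exponents of a minimizing measure and to the shape of its support. Our
purpose is to give a short proof of all three. We begin with the setting, using
the conventions of \cite{Arn16,Survey}.

\begin{nota}
The annulus $\A_n=\T^n\times\R^n$ carries the form $\omega=dq\wedge dp$, and
$\pi(q,p)=q$. Tangent vectors are written $v=(\xi,\eta)\in\R^n\times\R^n$, and
$V=\{\xi=0\}$ is the vertical. A Lagrangian subspace transverse to $V$ is the
graph $\{\eta=s\xi\}$ of a symmetric matrix $s$. Such subspaces are ordered like
their matrices. For a vector $v$, we write $L_-\leq v\leq L_+$ if $v$ belongs to
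such a subspace $L$ with $L_-\leq L\leq L_+$. For a set of vectors, the same
notation means that this holds for each of them.
\end{nota}

\begin{defin}
A symplectic $C^1$ diffeomorphism $f$ of $\A_n$, homotopic to the identity, is
{\em globally positive} if it has a lift $F$ such that
$$F(q,p)=(q',p')\iff p=-\partial_1S(q,q')\ \text{ and }\ p'=\partial_2S(q,q'),$$
where $S$ is $C^2$, $S(q+m,q'+m)=S(q,q')$ for $m\in\Z^n$, and
$\partial_{12}S(\xi,\xi)\leq-\alpha\|\xi\|^2$ for a constant $\alpha>0$.

The {\em action} of a chain $(q_l,\dots,q_m)$ of points of $\R^n$ is
$\Fc=\sum_{i=l}^{m-1}S(q_i,q_{i+1})$. An orbit is {\em minimizing} if each finite
piece of its lifted projection has the least action among the chains with the
same length and the same ends. A {\em minimizing measure} is an invariant
probability measure whose support is compact and consists of minimizing orbits.
\end{defin}

From now on $f$ is globally positive. For $k\neq0$, put
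$G_k(x)=Df^k\,V(f^{-k}x)$. If the orbit of $x$ is minimizing, the {\em Green
bundles} at $x$ are $G_\pm(x)=\lim_{k\to\pm\infty}G_k(x)$. Their existence is
proved again in subsection \ref{ssclassical}.

\begin{thm}[Arnaud]\label{Tnumber}
Let $\mu$ be an ergodic minimizing measure, and let $r$ be the almost sure value
of $\dim(G_-\cap G_+)$. Counted with multiplicity, $n-r$ Lyapunov exponents of
$\mu$ are positive, $n-r$ are negative and $2r$ vanish.
\end{thm}

The second theorem is quantitative.

\begin{nota}
Choose measurably a basis of $G_+(x)$, and add vertical vectors to get a
symplectic basis. (In \cite{Arn16} the first basis is orthonormal for a metric
compatible with $\omega$; any choice will do here.) In this frame $G_-$, $G_1$
and $G_{-1}$ are the graphs of symmetric matrices $-\Delta S\leq0$, $S_1$ and
$S_{-1}$. For a symmetric matrix $D\geq0$, we write $q_+(D)$ for its least
positive eigenvalue, with $q_+(0)=0$.
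\end{nota}

\begin{thm}[Arnaud]\label{Tsize}
Let $\mu$ be an ergodic minimizing measure whose exponents are not all zero, and
suppose that $\|S_1-S_{-1}\|\leq C$ on $\supp\mu$. Then the least positive
exponent $\lambda(\mu)$ satisfies
$$\lambda(\mu)\geq\frac12\int\log\Big(1+\frac{q_+(\Delta S)}{C}\Big)\,d\mu .$$
\end{thm}

The third theorem concerns the {\em strongly minimizing} measures, those with the
least mean action among all invariant probability measures.

\begin{defin}
Let $x\in M\subset\A_n$. The {\em paratingent cone} $P_xM$ is the set of limits
of sequences $t_j(y_j-x_j)$, where $t_j\in\R$ and $x_j,y_j\in M$ tend to $x$.
Imposing $x_j=x$ gives the {\em contingent cone} $C_xM$. The {\em limit
contingent cone} $\widetilde C_xM$ is the set of limits of vectors
$v_j\in C_{x_j}M$, where $x_j\in M$ tends to $x$.
\end{defin}

\begin{thm}\label{Tcone}
If $\mu$ is strongly minimizing, then at every $x\in\supp\mu$
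$$G_-(x)\leq P_x(\supp\mu)\leq G_+(x).$$
\end{thm}

Theorem 3 of \cite{Arn16} states that
$\widetilde G_-\leq\widetilde C_x(\supp\mu)\leq\widetilde G_+$. Here
$\widetilde G_\pm$ is the graph of $s_\pm\pm c_0(s_+-s_-)$, where $s_\pm$ is the
matrix of $G_\pm$ and $c_0=\frac{\sqrt{13}}3-\frac56>0$. This follows from
theorem \ref{Tcone}, because $\widetilde G_-\leq G_-$, $G_+\leq\widetilde G_+$
and, by a diagonal argument, $\widetilde C_xM\subset P_xM$.

\begin{cor}\label{Ciso}
Let $\mu$ be ergodic and strongly minimizing, with only zero exponents. For
$\mu$-almost every $x$, the cone $P_x(\supp\mu)$ lies in a Lagrangian subspace.
So does $\widetilde C_x(\supp\mu)$: in the terminology of \cite{Arn16}, the
support is almost everywhere $C^1$-isotropic.
\end{cor}

\subsection*{Some related results}

Arnaud proved theorem \ref{Tnumber} first for Tonelli flows \cite{Arn12}, and
theorem \ref{Tsize} first for transverse Green bundles \cite{Arn13}. The proofs
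in \cite{Arn16} pass to the symplectic quotient $(G_-+G_+)/(G_-\cap G_+)$ and
rebuild Green bundles there. The exponents are counted with Egorov's theorem and
an estimate of return times. They are then bounded from below in a second
argument, through a change of frame that need not be bounded. Here one inequality
on $G_+$ gives both results. It is the one-step estimate of
\cite[section 2]{Arn16}, written for a quadratic form that is allowed to be
degenerate, so that no quotient has to be taken.

The sharper conclusion of theorem \ref{Tcone} is due to Arnaud \cite{Arn11} for
$n=1$, and to Zhang \cite{Zha} for the Aubry sets of Tonelli flows. Both
\cite{Arn16} and \cite{Zha} use a conjugate pair of weak KAM solutions, their
semiconcavity, the local smoothness of the minimal action, and a separate study
of pairs of quadratic forms. We exchange the initial points of two nearby orbits,
which gives a scalar inequality, and then apply the identity already used for the
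exponents. An inequality like (\ref{Ecocoercive}) below appears in
\cite[section 3]{Zha}, where it comes from convex duality.

\begin{remk}
1) Several ingredients are classical. Detecting exponents with an increasing
quadratic form is the method of Lewowicz \cite{Lew} and Wojtkowski \cite{Woj}.
The computation in lemma \ref{Lidentity} is the usual one for monotone symplectic
matrices \cite{LW}, and the block form it starts from is also in \cite{Arn16}.
The exchange of endpoints is the idea of Mather's graph theorem \cite{Mat91}, and
it is used to bound tangent cones in optimal transport \cite{MPW}. What is
specific to this article is to apply one identity at time $1$, at large positive
times and at large negative times, and to see that this suffices.

2) We use three results without proof: the theorems of Birkhoff and Oseledets
and, in section \ref{sshape} only, the existence of a subaction \cite{GT}. No
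lemma of \cite{Arn16} or \cite{Zha} is used.
\end{remk}

\subsection*{Structure of the article}

Section \ref{sGreen} contains the construction of the Green bundles, the identity
and the proof of theorem \ref{Tnumber}. Theorem \ref{Tsize} is deduced in section
\ref{ssize}. Theorem \ref{Tcone} and corollary \ref{Ciso} are proved in section
\ref{sshape}. The appendix recalls the Oseledets splitting and proves a small
lemma on symmetric matrices.

\tableofcontents

\section{Green bundles}\label{sGreen}

\subsection{The classical construction}\label{ssclassical}

This subsection is standard \cite{BM,Arn13}; we include the proofs for
completeness. Let $x$ have a minimizing orbit, with lift $(q_i,p_i)_{i\in\Z}$.

\begin{nota}
$H_{l,m}$ is the Hessian of $\Fc$ at $(q_l,\dots,q_m)$, with respect to all the
variables. If $v\in T_x\A_n$ and $Df^iv=(\xi_i,\eta_i)$, the sequence
$\boldsymbol\xi=(\xi_i)$ is the {\em Jacobi field} of $v$.
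\end{nota}

Differentiating the relations that define $F$ gives
$$D^2S(q_i,q_{i+1})\big((\xi_i,\xi_{i+1}),(h_i,h_{i+1})\big)
=\eta_{i+1}\cdot h_{i+1}-\eta_i\cdot h_i$$
for all $h_i,h_{i+1}$, and this relation characterizes
$Df(\xi_i,\eta_i)=(\xi_{i+1},\eta_{i+1})$. In particular, if a Jacobi field has
two consecutive zeros, then $v=0$. By summation,
\begin{equation}\label{EJacobi}
H_{l,m}(\boldsymbol\xi,h)=\eta_m\cdot h_m-\eta_l\cdot h_l
\qquad\text{for all }h=(h_l,\dots,h_m).
\end{equation}
Conversely, a sequence that is $H_{l,m}$-orthogonal to
$Z_{l,m}=\{h;\ h_l=h_m=0\}$ is a Jacobi field on $[l,m]$, because the two values
of $\eta_i$ defined by the steps before and after $i$ agree.

\begin{prop}\label{PGreen}
For $k\neq0$, $G_k(x)$ is the graph of a symmetric matrix $s_k(x)$. The limits
$s_\pm=\lim_{k\to\pm\infty}s_k$ exist, and
$$s_{-k}<s_-\leq s_+<s_k\qquad\text{for all }k\geq1.$$
The graphs $G_\pm$ of $s_\pm$ are invariant under $Df$.
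\end{prop}

\begin{proof}
By minimality, $H_{l,m}\geq0$ on $Z_{l,m}$. Suppose that $h\in Z_{l,m}$ and
$H_{l,m}(h,h)=0$, and put $h_{m+1}=0$. Then $h$ is in the kernel of the
nonnegative form $H_{l,m+1}$ on $Z_{l,m+1}$. So it is a Jacobi field with two
consecutive zeros, and $h=0$. Thus $H_{l,m}$ is positive definite on $Z_{l,m}$.

Hence any two end values are joined by exactly one Jacobi field, which is the
only minimizer of $H_{l,m}(h,h)$ with these end values. It follows that the
Lagrangian subspace $G_k(x)=\{v;\ \xi_{-k}=0\}$ is a graph. By (\ref{EJacobi}),
for $k\geq1$ and $\xi\in\R^n$,
\begin{align*}
\xi\cdot s_k\xi&=\min\{H_{-k,0}(h,h);\ h_{-k}=0,\ h_0=\xi\},\\
-\xi\cdot s_{-k}\xi&=\min\{H_{0,k}(h,h);\ h_0=\xi,\ h_k=0\}.
\end{align*}
Let $\xi\neq0$. A minimizer extended by one more zero is a competitor for $k+1$,
and is not a Jacobi field. So $s_{k+1}<s_k$ and $s_{-k}<s_{-k-1}$. Gluing the two
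minimizers gives a nonzero element of $Z_{-k,k}$, so $s_{-k}<s_k$. This gives the
limits and the inequalities. For the invariance, let $k\to\pm\infty$ in
$Df\,G_k(x)=G_{k+1}(fx)$.
\end{proof}

Each $s_k$ is continuous on the set of points with minimizing orbit. So $s_-$ and
$s_+$ are measurable, and bounded on its compact subsets.

\subsection{A quadratic form attached to each Green bundle}

\begin{nota}
For $v=(\xi,\eta)\in T_x\A_n$, we put
$$\zeta_\pm=\eta-s_\pm(x)\xi,\qquad \Phi_\pm(v)=\xi\cdot\zeta_\pm .$$
Thus $v\in G_\pm(x)$ if and only if $\zeta_\pm=0$.
\end{nota}

The three theorems rest on the following identity.

\begin{lemma}\label{Lidentity}
If the orbit of $x$ is minimizing, then for all $v\in T_x\A_n$ and
$k\in\Z\setminus\{0\}$,
\begin{equation}\label{Eidentity}
\Phi_\pm(Df^kv)=\Phi_\pm(v)+
\zeta_\pm\cdot\big(s_\pm(x)-s_{-k}(x)\big)^{-1}\zeta_\pm .
\end{equation}
\end{lemma}

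\begin{proof}
Fix the sign, and use the symplectic coordinates $(\xi,\zeta)=(\xi,\zeta_\pm)$ at
$x$ and at $f^kx$. The map $Df^k$ is symplectic and preserves $\{\zeta=0\}$, so
it has the form
$$(\xi,\zeta)\mapsto(A\xi+B\zeta,\ {}^tA^{-1}\zeta).$$
Therefore $\Phi_\pm(Df^kv)=\xi\cdot\zeta+\zeta\cdot A^{-1}B\zeta$. Moreover $Df^k$
sends $G_{-k}(x)=\{\zeta=(s_{-k}-s_\pm)\xi\}$ to the vertical, which means that
$A=B(s_\pm-s_{-k})$.
\end{proof}

\subsection{Counting the exponents}\label{sscount}

Let $\mu$ be an ergodic minimizing measure. Since $s_\pm$ are bounded on
$\supp\mu$, there is a constant $K$ such that, above $\supp\mu$,
\begin{equation}\label{Ebound}
|\Phi_\pm(v)|\leq K\|v\|^2 .
\end{equation}
We denote the Oseledets splitting by $E^s\oplus E^c\oplus E^u$, and the forward
exponent of a vector $v$ by $\chi(v)$ (see subsection \ref{ssOseledets}).

Letting $k\to\pm\infty$ in the identity gives the known dynamical criterion
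\cite{Arn13}, in the form that we need.

\begin{lemma}\label{Lcriterion}
Almost everywhere, $E^s\subset G_-$ and $E^u\subset G_+$.
\end{lemma}

\begin{proof}
Let $v\notin G_-$, so that $\zeta_-\neq0$. As $k\to+\infty$, the matrix
$s_--s_{-k}$ is positive definite and tends to $0$. So
$\Phi_-(Df^kv)\to+\infty$ by (\ref{Eidentity}), and $v\notin E^s$ by
(\ref{Ebound}). If $v\notin G_+$, then $s_+-s_k$ is negative definite and tends
to $0$, so $\Phi_+(Df^{-k}v)\to-\infty$ and $v\notin E^u$.
\end{proof}

Taking $k=1$ gives expansion.

\begin{nota}
We put $\Delta=s_+-s_-\geq0$, $W=s_--s_{-1}>0$ and
$$\theta=q_+\big(W^{-1/2}\Delta W^{-1/2}\big).$$
\end{nota}

If $D\geq0$ is not zero, $q_+(D)$ is the largest number $t$ such that
$D^2\geq tD$. So, where $\Delta\neq0$, $\theta$ is positive and is the largest
number such that
\begin{equation}\label{Etheta}
\Delta W^{-1}\Delta\geq\theta\Delta .
\end{equation}

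\begin{lemma}\label{Lgrowth}
For almost every $x$, every $v\in G_+(x)\setminus G_-(x)$ satisfies
$$\chi(v)\geq\frac12\int\log(1+\theta)\,d\mu .$$
\end{lemma}

\begin{proof}
For $v=(\xi,s_+\xi)\in G_+(x)$, we have $\zeta_-=\Delta\xi$ and
$\Phi_-(v)=\xi\cdot\Delta\xi$. This number is positive when $v\notin G_-(x)$. By
(\ref{Eidentity}) and (\ref{Etheta}),
$$\Phi_-(Dfv)=\xi\cdot\Delta\xi+\xi\cdot\Delta W^{-1}\Delta\xi
\geq(1+\theta(x))\,\Phi_-(v).$$
As $G_+$ is invariant, we can iterate:
$$K\|Df^kv\|^2\geq\Phi_-(Df^kv)\geq
\Phi_-(v)\prod_{i=0}^{k-1}\big(1+\theta(f^ix)\big).$$
Take logarithms, divide by $2k$, and apply Birkhoff's theorem to the nonnegative
function $\log(1+\theta)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{Tnumber}]
The Green bundles are Lagrangian. Taking $\omega$-orthogonals in lemma
\ref{Lcriterion} gives $G_-\subset E^s\oplus E^c$ and $G_+\subset E^u\oplus E^c$.
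Hence
$$G_+=E^u\oplus(G_+\cap E^c)\qquad\text{and}\qquad G_-\cap G_+\subset E^c .$$
Moreover $G_+\cap E^c\subset G_-$. This is obvious if $r=n$. If $r<n$, then
$\theta>0$ almost everywhere, so by lemma \ref{Lgrowth} every vector of
$G_+\setminus G_-$ has a positive exponent. We conclude that
\begin{equation}\label{Esplit}
G_+=E^u\oplus(G_-\cap G_+).
\end{equation}
Thus $\dim E^s=\dim E^u=n-r$, and $\dim E^c=2r$.
\end{proof}

\section{Size of the exponents and distance between the Green bundles}
\label{ssize}

\begin{proof}[Proof of theorem \ref{Tsize}]
At almost every point there is a vector $v\in E^u$ with $\chi(v)=\lambda(\mu)$.
By (\ref{Esplit}) it lies in $G_+\setminus G_-$. So $\Delta\neq0$ almost
everywhere, and lemma \ref{Lgrowth} gives
\begin{equation}\label{Eintrinsic}
\lambda(\mu)\geq\frac12\int\log(1+\theta)\,d\mu .
\end{equation}
It remains to compare $\theta$ with $q_+(\Delta S)/C$. Let the columns of the
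invertible matrix $R$ be the $\xi$-components of the chosen basis of $G_+$. In
the associated symplectic frame, the graph of $s$ has matrix ${}^tR(s-s_+)R$.
Hence $\Delta S={}^tR\Delta R$ and, as $s_-<s_1$,
$$0<{}^tRWR\leq S_1-S_{-1}\leq C\,{\bf 1}.$$
It follows that
$${}^tR\,\Delta W^{-1}\Delta\,R=\Delta S\,({}^tRWR)^{-1}\Delta S
\geq\frac{(\Delta S)^2}{C}\geq\frac{q_+(\Delta S)}{C}\;{}^tR\Delta R .$$
Since $\theta$ is the best constant in (\ref{Etheta}), we get
$\theta\geq q_+(\Delta S)/C$.
\end{proof}

\begin{remk}
1) The bound (\ref{Eintrinsic}) involves neither a frame nor the constant $C$.

2) Theorems \ref{Tnumber} and \ref{Tsize} remain true without compactness of the
support, under the integrability hypothesis of Oseledets' theorem. Indeed, we
only need (\ref{Ebound}) along a sequence of times tending to $+\infty$ and
another tending to $-\infty$. Poincar\'e recurrence provides such sequences, with
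$K$ depending on $x$.
\end{remk}

\section{Shape of the support of a strongly minimizing measure}\label{sshape}

\subsection{What we need from discrete weak KAM theory}

For $x\in\A_n$ with lifted orbit $(q_i,p_i)$, put $\hat S(x)=S(q_0,q_1)$. Let
$\bar\Lc$ be the infimum of $\int\hat S\,d\nu$ over the invariant probability
measures $\nu$. The strongly minimizing measures are those that attain it.

\begin{propo}[Garibaldi \& Thieullen \cite{GT}]
The number $\bar\Lc$ is finite, and there is a continuous $\Z^n$-periodic
function $u:\R^n\to\R$, called a subaction, such that
$$u(q')-u(q)\leq S(q,q')-\bar\Lc\qquad\text{for all }q,q'\in\R^n.$$
\end{propo}

Fix such a function. The continuous function
$g=\hat S-\bar\Lc-u\circ\pi\circ f+u\circ\pi$ is nonnegative. Let $\Nc$ be the
invariant set of the points along whose whole orbit $g$ vanishes. If $\mu$ is
strongly minimizing, then $\int g\,d\mu=0$, so $\supp\mu\subset\Nc$. Every chain
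satisfies
\begin{equation}\label{Esub}
\Fc(q_0,\dots,q_k)\geq u(q_k)-u(q_0)+k\bar\Lc ,
\end{equation}
with equality along the orbits of $\Nc$. In particular these orbits are
minimizing. We will prove theorem \ref{Tcone} with $\Nc$ in place of $\supp\mu$.

\subsection{Exchanging the initial points of two orbits}

Let $x\in\Nc$ and $v=\lim t_j(y_j-x_j)\in P_x\Nc$; we lift the points to
$\R^n\times\R^n$. Since $F$ is a $C^1$ diffeomorphism,
\begin{equation}\label{Einvariance}
t_j(F^iy_j-F^ix_j)\longrightarrow DF^i(x)v\qquad\text{for every }i\in\Z .
\end{equation}
In particular $Df^iv\in P_{f^ix}\Nc$.

\begin{lemma}\label{Lexchange}
If $x\in\Nc$ and $v\in P_x\Nc$, then $\Phi_-(v)\geq0$.
\end{lemma}

\begin{proof}
Write $v=(\xi_0,\eta_0)$, with Jacobi field $\boldsymbol\xi$, and fix $k\geq1$.
Let $c^j$ and $c^j+d^j$ be the chains $(\pi F^ix_j)_{0\leq i\leq k}$ and
$(\pi F^iy_j)_{0\leq i\leq k}$. Then $d^j\to0$, and $t_jd^j\to\boldsymbol\xi$ by
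(\ref{Einvariance}).

Let $h^j$ be the Jacobi field along the orbit of $x$ with $h^j_0=d^j_0$ and
$h^j_k=0$. It depends linearly on $d^j_0$. So $h^j\to0$, and $t_jh^j$ tends to
the Jacobi field $h$ with $h_0=\xi_0$ and $h_k=0$.

The chains $c^j+h^j$ and $c^j+d^j-h^j$ have the same final points as $c^j$ and
$c^j+d^j$, while the initial points are exchanged. Inequality (\ref{Esub}) holds
for the first two chains and is an equality for the last two. Therefore
\begin{align*}
0&\geq\Fc(c^j+d^j)-\Fc(c^j+h^j)-\Fc(c^j+d^j-h^j)+\Fc(c^j)\\
&=\int_0^1\!\!\int_0^1D^2\Fc\big(c^j+ah^j+b(d^j-h^j)\big)
(h^j,d^j-h^j)\,da\,db .
\end{align*}
Multiply by $t_j^2$ and let $j\to\infty$. Using (\ref{EJacobi}) for
$\boldsymbol\xi$ and for $h$, we obtain
$$0\geq H_{0,k}(\boldsymbol\xi,h)-H_{0,k}(h,h)
=-\xi_0\cdot\eta_0+\xi_0\cdot s_{-k}\xi_0 .$$
Now let $k\to+\infty$.
\end{proof}

\subsection{The paratingent cone lies between the Green bundles}\label{sscone}

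\begin{proof}[Proof of theorem \ref{Tcone}]
Let $x\in\Nc$, $v=(\xi,\eta)\in P_x\Nc$ and $\zeta=\eta-s_-\xi$. For $k\geq1$,
the vector $Df^{-k}v$ is paratingent to $\Nc$, so $\Phi_-(Df^{-k}v)\geq0$ by
lemma \ref{Lexchange}. By the identity (\ref{Eidentity}) at time $-k$, this reads
\begin{equation}\label{Ecocoercive}
\zeta\cdot(s_k-s_-)^{-1}\zeta\leq\xi\cdot\zeta .
\end{equation}
Lemma \ref{Lrankone} of the appendix then gives a symmetric matrix $\sigma$,
independent of $k$, such that $\sigma\xi=\zeta$ and $0\leq\sigma\leq s_k-s_-$.
Letting $k\to+\infty$, we get $s_-\leq s_-+\sigma\leq s_+$. The graph of
$s_-+\sigma$ contains $v$.
\end{proof}

\begin{proof}[Proof of corollary \ref{Ciso}]
By theorem \ref{Tnumber}, $G_-=G_+$ almost everywhere. At such a point, theorem
\ref{Tcone} gives $P_x(\supp\mu)\subset G_+(x)$.
\end{proof}

\section{Appendix}

\subsection{The Oseledets splitting of a symplectic map}\label{ssOseledets}

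Let $\mu$ be ergodic, with $\log\|Df^{\pm1}\|$ integrable; this is automatic when
the support is compact. Oseledets' theorem \cite{Ose} gives, at almost every
point, an invariant splitting $T_x\A_n=\bigoplus E_\lambda$ such that
$\frac1k\log\|Df^kv\|\to\lambda$ as $k\to\pm\infty$, for every nonzero
$v\in E_\lambda$. The limit $\chi(v)$ as $k\to+\infty$ exists for every
$v\neq0$. The spaces $E^s$, $E^c$, $E^u$ are the sums of the $E_\lambda$ with
$\lambda<0$, $\lambda=0$, $\lambda>0$.

If $v\in E_\lambda$, $w\in E_{\lambda'}$ and $\lambda+\lambda'\neq0$, then the
constant sequence $\omega(Df^kv,Df^kw)$ tends to $0$ in one of the two directions
of time. So $\omega(v,w)=0$. Since $\omega$ is nondegenerate, it puts $E_\lambda$
and $E_{-\lambda}$ in duality. Hence $\dim E^s=\dim E^u$, and the
$\omega$-orthogonals of $E^s$ and $E^u$ are $E^s\oplus E^c$ and $E^u\oplus E^c$.

\subsection{A matrix of rank one}

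The matrix below is the symmetric rank one correction of quasi-Newton methods.

\begin{lemma}\label{Lrankone}
Let $\xi,\zeta\in\R^n$, and suppose that $\zeta\cdot D^{-1}\zeta\leq\xi\cdot\zeta$
for some symmetric matrix $D>0$. Then there is a symmetric matrix $\sigma$,
depending only on $\xi$ and $\zeta$, such that $\sigma\xi=\zeta$ and
$0\leq\sigma\leq D$.
\end{lemma}

\begin{proof}
If $\zeta=0$, take $\sigma=0$. Otherwise $\xi\cdot\zeta>0$, and we take
$\sigma=\zeta\,{}^t\zeta/(\xi\cdot\zeta)$. Then $\sigma\xi=\zeta$ and, by the
Cauchy--Schwarz inequality, for every $w\in\R^n$,
$$0\leq w\cdot\sigma w=\frac{(\zeta\cdot w)^2}{\xi\cdot\zeta}
\leq\frac{\zeta\cdot D^{-1}\zeta}{\xi\cdot\zeta}\;w\cdot Dw\leq w\cdot Dw .$$
\end{proof}

\end{document}
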